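# A short proof that $L_1(L_p)$ is primary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lechner, Motakis, Müller and Schlumprecht proved that every operator on $L_1(X)$ can be compressed, with constant 1 and arbitrarily small error, to a multiple of the identity. Here $X$ is a Haar system space satisfying two conditions that exclude $\ell_1$-like behaviour. It follows that $L_1(L_p)$ is primary. We give a self-contained proof consisting of a variance estimate, a Walsh expansion and one induction. It needs neither condition on $X$, and it applies equally to $L_p(X)$ for $1\le p<\infty$.

## 1. Introduction

Scalars are real or complex, and operators are bounded and linear. A Banach space $E$ is *primary* if $E=E_1\oplus E_2$ implies that $E_1$ or $E_2$ is isomorphic to $E$.

Let $Z$ be the space of dyadic step functions on $[0,1)$. A *Haar system space* is the completion of $Z$ under a norm such that $\|1\|=1$ and $\|f\|$ depends only on the distribution of $|f|$. Examples are the spaces $L_p$, $1\le p<\infty$, and more generally the separable rearrangement invariant spaces on $[0,1)$.

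### Known results

The following is the main theorem of Lechner, Motakis, Müller and Schlumprecht [4, Theorem 6.1].

**Theorem A.** *Let $X$ be a Haar system space in which neither the Rademacher sequence nor any subsequence of the normalized Haar system is equivalent to the unit vector basis of $\ell_1$. For every operator $T$ on $L_1(X)$ and every $\varepsilon>0$ there are a scalar $\lambda$ and operators $A,B$ on $L_1(X)$ with*
$$BA=\mathrm{Id},\qquad \|A\|\,\|B\|\le 1,\qquad \|BTA-\lambda\,\mathrm{Id}\|\le\varepsilon. \tag{1}$$
*In particular, $L_1(X)$ is primary.*

In the terminology of [4], (1) says that $T$ is a 1-projectional factor with error $\varepsilon$ of a scalar operator. The associated projection is $AB$.

The proof in [4] treats $T$ as a matrix of operators on $L_1$. It proves a weak compactness theorem and an Egorov-type norm compactness theorem for the entries, using Rosenthal's lemma and the Semenov–Uksusov description of Haar multipliers on $L_1$. Four inductive constructions and a perturbation argument then reduce the problem to the scalar case, which is due to Enflo and Maurey [7]. I know of no other proof of Theorem A.

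There are several related results.

- Capon [2] proved that $L_p(L_q)$ is primary for $1<p,q<\infty$.
- Lechner and Speckhofer [6] proved factorization theorems for a large class of one-parameter spaces.
- The authors of [4] treated general two-parameter spaces in [5], for operators that are Haar multipliers.
- A. and P. Acuaviva [1] recently proved that $L_p(L_1)$ is primary for $1<p<\infty$, also by compressing operators to scalars.

### What is new

The main contribution is a short proof of Theorem A. It uses none of the machinery just described and does not assume the scalar case. It also gives a more general statement.

For Haar system spaces $X$ and $Y$, let $Y(X)$ be the completion of the dyadic step functions on $[0,1)^2$ under the norm
$$\|f\|=\big\|\,s\mapsto\|f(s,\cdot)\|_X\,\big\|_Y .$$
For $Y=L_p$ this is the Bochner space $L_p(X)$.

**Theorem 1.** *Let $X$ and $Y$ be Haar system spaces, and suppose that the Rademacher sequence is weakly null in $Y$. For every operator $T$ on $Y(X)$ there is a scalar $\lambda$ such that, for every $\varepsilon>0$, there are operators $A,B$ on $Y(X)$ satisfying (1).*

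The Rademacher sequence is uniformly bounded and orthonormal, so it is weakly null in $L_p$ for $1\le p<\infty$.

**Corollary 2.** *The space $L_p(X)$ is primary for every Haar system space $X$ and every $1\le p<\infty$.*

The case $Y=L_1$ is Theorem A with both hypotheses on $X$ removed. Corollary 2 also contains the primariness results of [1] and [2].

Taking the supremum norm on $Z$ gives $X=C(\{-1,1\}^{\mathbb N})$. By Milutin's theorem [8], this space is isomorphic to $C(K)$ for every uncountable compact metric space $K$. So $L_p(C(K))$ is primary for these $K$ and $1\le p<\infty$. These cases, including $L_1(C[0,1])$, are listed as open in [4, Section 7], and I know of no earlier solution.

### The idea and its sources

The operator $A$ substitutes new $\pm1$-valued functions for the Rademacher functions of $s$ and of $t$. We replace each Rademacher function of the inner variable $t$ by a product $\sigma(s)\rho(t)$, where $\sigma$ is chosen after $\rho$ and oscillates much faster. For fixed $s$ the factor $\sigma(s)$ is only a sign, so the substitution is still an isometry. But now every new function oscillates rapidly in the outer variable, and this lets a single induction control all the matrix entries that matter.

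The inductive choice of rapidly oscillating signs goes back to Enflo and Maurey [7]. Letting the inner system depend on the outer variable is in the spirit of Capon's local product bases [2]. Random signs with a variance bound are used to diagonalize operators in [3] and [6]. For Haar multipliers, our $\lambda$ is an iterated limit of the kind introduced in [5].

## 2. Notation

Let $\mathcal D_n$, $n\ge0$, be the set of dyadic intervals of length $2^{-n}$, and let $Z_n$ be the space of functions constant on each of them. The Haar function $h_I$ equals $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. The Rademacher functions are $r_n=\sum_{I\in\mathcal D_n}h_I$.

A function $\sum_{I\in\mathcal D_n}\pm h_I$ is called a *sign of level $n$*. It is $\pm1$-valued, lies in $Z_{n+1}$, and has mean zero on every $I\in\mathcal D_n$. Hence signs of distinct levels are independent symmetric random variables.

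**Duality.** On each $Z_n$, the norm of a Haar system space $X$ is invariant under permutations of the intervals and under multiplication by functions of modulus one. By convexity, $|f|\le|g|$ implies $\|f\|_X\le\|g\|_X$, and averaging over the intervals of any $\mathcal D_n$ is a contraction on $Z$. For $g\in Z$ put
$$\|g\|_{X'}=\sup\Big\{\Big|\int fg\Big| : f\in Z,\ \|f\|_X\le1\Big\}.$$
If $g\in Z_n$, averaging shows that it suffices to take $f\in Z_n$. It follows that $\|\cdot\|_{X'}$ is again a Haar system norm, and that $\|1_I\|_X\|1_I\|_{X'}=|I|$ for every dyadic interval $I$.

Let $S_n=Z_n\otimes Z_n$, regarded as a space of functions of $(s,t)$. Put $S=\bigcup_nS_n$ and $E=Y(X)$. Write $\|\cdot\|$ for the norm of $E$ and $\|\cdot\|'$ for the norm of $Y'(X')$. Both are unchanged by multiplication by elements of $S$ of modulus one.

The bilinear pairing $\langle f,g\rangle=\iint fg$ satisfies $|\langle f,g\rangle|\le\|f\|\,\|g\|'$, so it extends to $E\times S$. Moreover,
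$$\|f\|=\sup\{|\langle f,g\rangle| : g\in S,\ \|g\|'\le1\}\qquad(f\in E). \tag{2}$$
Indeed, for $f\in S_n$ take $g(s,t)=\phi(s)g_s(t)\in S_n$, where $g_s\in Z_n$ norms $f(s,\cdot)$ and $\phi\in Z_n$ norms $s\mapsto\|f(s,\cdot)\|_X$. The general case follows by density.

**Forms.** A *form* is a bilinear functional $\beta$ on $S\times S$ with
$$\|\beta\|:=\sup\{|\beta(f,g)| : \|f\|\le1,\ \|g\|'\le1\}<\infty .$$
By (2), if $U$ is an operator on $E$, the form $\langle Uf,g\rangle$ has norm $\|U\|$.

Let $V\subseteq\{s,t\}$ be a set of variables. Call $\beta$ *$V$-balanced* if
$$\beta(\phi f,g)=\beta(f,\phi g)\qquad(f,g\in S)$$
for every $\phi\in S$ that depends only on the variables in $V$. If such a $\phi$ is $\pm1$-valued, then $\beta(\phi f,\phi g)=\beta(f,g)$. Every form is $\emptyset$-balanced. A form that is both $\{s\}$-balanced and $\{t\}$-balanced is $\{s,t\}$-balanced.

**Walsh functions.** List the Rademacher functions of the two variables alternately:
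$$e_1=r_0(s),\quad e_2=r_0(t),\quad e_3=r_1(s),\quad e_4=r_1(t),\quad\dots$$
Let $W$ be the set of finite products of distinct $e_k$, including the empty product $1$. It is a group under multiplication and an orthonormal algebraic basis of $S$.

## 3. Two lemmas

The first lemma produces balanced forms, and the second estimates their norms.

**Lemma 3.** *Let $\beta$ be a form and let $v$ be one of the variables $s,t$. There are an infinite set $N\subseteq\mathbb N$ and signs $\sigma_n=\sigma_n(v)$ of level $n$ such that*
$$\lim_{n\in N}\beta(\sigma_nf,\sigma_ng)$$
*exists for all $f,g\in S$ and defines a $\{v\}$-balanced form.*

*Proof.* Assume $\|\beta\|\le1$, and regard each $h_I$ as a function of $v$. Let $(\theta_I)$ be independent symmetric $\pm1$-valued random variables, and put
$$\sigma_n=\sum_{I\in\mathcal D_n}\theta_Ih_I,\qquad \delta_n(f,g)=\sum_{I\in\mathcal D_n}\beta(h_If,h_Ig).$$

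Fix $f,g\in W$ and put $c_{IJ}=\beta(h_If,h_Jg)$ for $I,J\in\mathcal D_n$. The numbers $\mu=\|h_I\|$ and $\nu=\|h_I\|'$ do not depend on $I\in\mathcal D_n$, and $\mu\nu=2^{-n}$. Thus $|c_{IJ}|\le2^{-n}$. For suitable scalars $\zeta_J$ of modulus one,
$$\sum_J|c_{IJ}|=\beta\Big(h_If,\sum_J\zeta_Jh_Jg\Big)\le\mu .$$
In the same way, $\sum_I|c_{IJ}|\le\nu$. Hence
$$\sum_{I,J}|c_{IJ}|^2\le2^{-n}\sum_{I,J}|c_{IJ}|\le\min(\mu,\nu)\le2^{-n/2}.$$
The products $\theta_I\theta_J$, indexed by unordered pairs $I\ne J$, are orthonormal. Therefore
$$\mathbb E\,\big|\beta(\sigma_nf,\sigma_ng)-\delta_n(f,g)\big|^2=\mathbb E\,\Big|\sum_{I\ne J}\theta_I\theta_Jc_{IJ}\Big|^2\le2\cdot2^{-n/2}.$$

This bound is summable in $n$, so $\beta(\sigma_nf,\sigma_ng)-\delta_n(f,g)\to0$ almost surely. Since $W$ is countable, we can fix the $\theta_I$ so that this holds for all $f,g\in W$, and hence for all $f,g\in S$. A diagonal argument gives an infinite set $N$ along which all the bounded sequences $\beta(\sigma_nf,\sigma_ng)$ converge. The limit is a form of norm at most 1.

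If $\phi\in S$ depends only on $v$, then for large $n$ it is constant on each $I\in\mathcal D_n$, and so $\delta_n(\phi f,g)=\delta_n(f,\phi g)$. Thus the limit is $\{v\}$-balanced. ∎

**Lemma 4.** *Let $\gamma$ be a $V$-balanced form, and let $W_V$ be the set of Walsh functions that involve no variable from $V$. Then*
$$\|\gamma\|\le\sum_{w\in W,\ w'\in W_V}|\gamma(w,w')| .$$

*Proof.* Let $P$ integrate out the variables not in $V$. It is a contraction on $(S,\|\cdot\|)$. We claim that for $f,g\in S$,
$$\gamma(f,g)=\sum_{w\in W,\ w'\in W_V}\gamma(w,w')\,\langle w'P(wf),g\rangle, \tag{3}$$
with only finitely many nonzero terms.

By bilinearity we may take $f,g\in W$. There is a unique factorization $g=zg'$ in which $z\in W$ depends only on the variables in $V$ and $g'\in W_V$. Now $P(wf)$ equals $wf$ if $wf$ depends only on the variables in $V$, and is zero otherwise. So $\langle w'P(wf),g\rangle$ is $1$ for $(w,w')=(zf,g')$ and $0$ for all other pairs. The right side of (3) is therefore $\gamma(zf,g')=\gamma(f,g)$.

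The lemma follows from (3), because $|\langle w'P(wf),g\rangle|\le\|f\|\,\|g\|'$. ∎

## 4. Proof of Theorem 1

### Step 1. Splitting $T-\lambda\,\mathrm{Id}$ into three forms

Let $\beta_0(f,g)=\langle Tf,g\rangle$. Apply Lemma 3 first in $s$ and then in $t$. This gives signs $\sigma_m(s)$, $m\in M$, and $\rho_n(t)$, $n\in N$, and forms
$$\beta_1(f,g)=\lim_{m\in M}\beta_0(\sigma_mf,\sigma_mg),\qquad \beta_2(f,g)=\lim_{n\in N}\beta_1(\rho_nf,\rho_ng).$$
The form $\beta_1$ is $\{s\}$-balanced. The form $\beta_2$ inherits this property and is also $\{t\}$-balanced. Put
$$\lambda=\beta_2(1,1),\qquad\beta_3(f,g)=\lambda\langle f,g\rangle,\qquad\gamma_j=\beta_j-\beta_{j+1}\quad(j=0,1,2).$$
Then $\gamma_0+\gamma_1+\gamma_2$ is the form of $T-\lambda\,\mathrm{Id}$, and $\gamma_j$ is $V_j$-balanced, where
$$V_0=\emptyset,\qquad V_1=\{s\},\qquad V_2=\{s,t\}.$$

Fix $f,g\in S$. All limits below are taken along $M$ or $N$. Since $\beta_1(\sigma_mf,\sigma_mg)=\beta_1(f,g)$ and $\beta_2(\rho_nf,\rho_ng)=\beta_2(f,g)$, the definitions give
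$$\gamma_0(\sigma_mf,\sigma_mg)\to0,\qquad\gamma_1(\rho_nf,\rho_ng)\to0,\qquad\gamma_2(1,1)=0. \tag{4}$$
We also have
$$\gamma_j(\sigma_mf,g)\to0\quad\text{and}\quad\gamma_j(f,\sigma_mg)\to0\qquad(j=0,1,2). \tag{5}$$

It suffices to check (5) for $\beta_0,\dots,\beta_3$. The sequence $(\sigma_m)$ has the same joint distribution as the Rademacher sequence. It is therefore isometrically equivalent to that sequence in $Y$, and so it is weakly null in $Y$. The functional $\phi\mapsto\beta_j(\phi(s)f,g)$ is bounded for the norm of $Y$, since $\|\phi f\|\le\|f\|_\infty\|\phi\|_Y$. This gives the first limit.

For $j\ge1$ the second limit equals the first, because $\beta_j$ is $\{s\}$-balanced. For $j=0$, note that if $u\in S$, then $\langle u,\sigma_mg\rangle=0$ for large $m$. Since $\|\sigma_mg\|'=\|g\|'$, density gives $\langle u,\sigma_mg\rangle\to0$ for every $u\in E$. Take $u=Tf$.

### Step 2. The induction

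Fix $\varepsilon>0$ and put $\varepsilon_k=8^{-k}\varepsilon/6$. We choose $m_0<m_1<m_2<\cdots$ in $M$ and $n_0<n_2<n_4<\cdots$ in $N$, and set
$$\tau_k=\begin{cases}\sigma_{m_k}(s)&\text{if $k$ is odd},\\ \sigma_{m_k}(s)\,\rho_{n_k}(t)&\text{if $k$ is even}.\end{cases}$$
Let $G_k$ be the finite set of all products of some of $\tau_0,\dots,\tau_{k-1}$, including $1$. We require, for all $k\ge0$ and $a,b\in G_k$:

- **(i)** $|\gamma_j(\tau_ka,b)|\le\varepsilon_k$ and $|\gamma_j(a,\tau_kb)|\le\varepsilon_k$ for $j=0,1,2$;
- **(ii)** $|\gamma_0(\tau_ka,\tau_kb)|\le\varepsilon_k$;
- **(iii)** $|\gamma_1(\tau_ka,\tau_kb)|\le\varepsilon_k$ if $k$ is even.

If $k$ is odd, every sufficiently large $m_k$ works, by (4) and (5).

If $k$ is even, first use (4) to choose $n_k$ with $|\gamma_1(\rho_{n_k}a,\rho_{n_k}b)|\le\varepsilon_k$ for all $a,b\in G_k$. Since $\gamma_1$ is $\{s\}$-balanced, (iii) then holds for every choice of $m_k$. With $\rho_{n_k}$ fixed, apply (4) and (5) to all $f,g\in G_k\cup\rho_{n_k}G_k$. This gives (i) and (ii) for all sufficiently large $m_k$.

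### Step 3. The operators $A$ and $B$

Define a linear map $A:S\to S$ on the Walsh basis by
$$A\Big(\prod_{k\in K}e_k\Big)=\tau_0\prod_{k\in K}\tau_k\qquad(K\subset\{1,2,\dots\}\text{ finite}).$$
Any $f\in S$ can be written as $f=F(x,y)$, where $x=(e_1,e_3,\dots,e_{2l-1})$ and $y=(e_2,e_4,\dots,e_{2l})$ for some $l$. Then
$$Af=\tau_0F(\tilde x,\tilde y),\qquad\tilde x=(\tau_1,\tau_3,\dots,\tau_{2l-1}),\quad\tilde y=(\tau_2,\tau_4,\dots,\tau_{2l}).$$

The vector $\tilde x$ depends only on $s$ and has the same distribution as $x$. For each fixed $s$, the vector $\tilde y(s,\cdot)=(\pm\rho_{n_2},\dots,\pm\rho_{n_{2l}})$ has the same distribution as $y$. So, with $H(\xi)=\|F(\xi,y(\cdot))\|_X$,
$$\|f(s,\cdot)\|_X=H(x(s)),\qquad\|Af(s,\cdot)\|_X=H(\tilde x(s)).$$
These two functions of $s$ have the same distribution, so $\|Af\|=\|f\|$. The same argument, with dual norms or with integrals in place of norms, gives
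$$\|Ag\|'=\|g\|',\qquad\langle Af,Ag\rangle=\langle f,g\rangle\qquad(f,g\in S). \tag{6}$$

For $f\in S$ put
$$Bf=\sum_{w\in W}\langle f,Aw\rangle\,w .$$
This sum is finite. Indeed, if $e_k$ is the factor of $w$ with the largest index, then for each $t$ the function $Aw(\cdot,t)$ is $\sigma_{m_k}$ times an element of $Z_{m_k}$. So $Aw$ is orthogonal to $S_{m_k}$.

By construction, $\langle Bf,g\rangle=\langle f,Ag\rangle$ for $f,g\in S$. Now (2) and (6) give $\|Bf\|\le\|f\|$ and $BAf=f$. Thus $A$ and $B$ extend to contractions on $E$ with $BA=\mathrm{Id}$, and
$$\langle(BTA-\lambda\,\mathrm{Id})f,g\rangle=\langle(T-\lambda\,\mathrm{Id})Af,Ag\rangle=\sum_{j=0}^2\gamma_j(Af,Ag)\qquad(f,g\in S). \tag{7}$$

### Step 4. The estimate

Fix $j\in\{0,1,2\}$ and put $\tilde\gamma_j(f,g)=\gamma_j(Af,Ag)$. We have $A(e_kf)=\tau_kAf$. If $e_k$ depends only on variables in $V_j$, then so does $\tau_k$. Hence $\tilde\gamma_j$ is a $V_j$-balanced form.

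Let $w\in W$ and $w'\in W_{V_j}$. Let $k$ be the largest index such that $e_k$ is a factor of $w$ or of $w'$, with $k=0$ if $w=w'=1$. We claim that
$$|\gamma_j(Aw,Aw')|\le\varepsilon_k .$$

- If $k\ge1$ and $e_k$ is a factor of exactly one of $w,w'$, this is (i).
- Suppose $k\ge1$ and $e_k$ is a factor of both. Since $w'$ involves no variable from $V_j$, either $j=0$, or $j=1$ and $k$ is even. So (ii) or (iii) applies.
- If $k=0$, then $Aw=Aw'=\tau_0$. For $j=0,1$ use (ii) and (iii). For $j=2$ we have $\gamma_2(\tau_0,\tau_0)=\gamma_2(1,1)=0$.

At most $4^k$ pairs $(w,w')$ have a given value of $k$. Lemma 4 therefore gives
$$\|\tilde\gamma_j\|\le\sum_{k\ge0}4^k\varepsilon_k=\varepsilon/3 .$$
By (7) and (2), $\|BTA-\lambda\,\mathrm{Id}\|\le\varepsilon$. ∎

## 5. Proof of Corollary 2

This is Pełczyński's decomposition argument [9]. Let $E=L_p(X)=E_1\oplus E_2$, and let $Q$ be the projection onto $E_1$ along $E_2$. Apply Theorem 1 to $Q$ with $\varepsilon=1/4$. Since $BA=\mathrm{Id}$, (1) also holds for $\mathrm{Id}-Q$ and $1-\lambda$. After exchanging $E_1$ and $E_2$ if necessary, we may assume $|\lambda|\ge1/2$.

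Then $BQA$ is invertible, so $QA:E\to E_1$ has a left inverse. Hence $E_1\cong E\oplus R$ for some Banach space $R$. Splitting $[0,1)$ into countably many intervals shows that $E\cong\ell_p(E)$, and in particular $E\cong E\oplus E$. Therefore
$$E_1\cong E\oplus E\oplus R\cong E\oplus E_1\cong\ell_p(E_2)\oplus\ell_p(E_1)\oplus E_1\cong\ell_p(E_2)\oplus\ell_p(E_1)\cong E .$$
∎
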